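\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}^{c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\NAP}{\mathit{NAP}}
\newcommand{\Mag}{\mathit{Mag}}
\newcommand{\Hzero}{\texttt{(H0)}}
\newcommand{\Hone}{\texttt{(H1)}}
\newcommand{\Hepi}{\texttt{(H2epi)}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\title[The structure theorem for generalized bialgebras]{A short proof of the structure theorem\\ for generalized bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

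\begin{document}

\begin{abstract}
Loday's structure theorem states that, under three hypotheses on its type, a connected generalized bialgebra is cofree and is the enveloping algebra of its primitive part. We deduce it from one split exact sequence, applied first to the bialgebra and then to a free algebra. No idempotent, rigidity theorem or free resolution is needed. The proof also shows that the coalgebra splitting required by the third hypothesis exists as soon as the map to be split is surjective. This proves Loday's conjecture on $\NAP^c$-$\Mag$-bialgebras.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short proof of the main theorem of Loday's monograph \cite{Lo}.

A generalized bialgebra is an algebra over an operad $\cA$ and a coalgebra over an operad $\cC$, the two structures being tied by prescribed relations. Loday places three conditions on such a type of bialgebras:

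\smallskip
\noindent\Hzero\ \emph{each cooperation and each operation satisfy a distributive relation,}

\smallskip
\noindent\Hone\ \emph{the free algebra $\cA(V)$ is a bialgebra, functorially in $V$,}

\smallskip
\noindent\Hepi\ \emph{the canonical map $\varphi:\cA(V)\to\Cc(V)$ to the cofree coalgebra has a natural section $s$ which is a coalgebra map.}

\smallskip
\noindent The first two make the primitive part $\Prim\cH$ of a bialgebra $\cH$ into an algebra over a suboperad $\cP$ of $\cA$. They also provide an enveloping functor $U$ from $\cP$-algebras to bialgebras. With the third one comes the

\medskip
\noindent\textbf{Structure Theorem} \cite[Theorem 2.5.1]{Lo}. \emph{In characteristic zero, under \Hzero, \Hone\ and \Hepi, a bialgebra $\cH$ is connected if and only if $\cH\cong U(\Prim\cH)$ as bialgebras, and if and only if $\cH\cong\Cc(\Prim\cH)$ as coalgebras.}
\medskip

For $(\cC,\cA,\cP)=(\mathit{Com},\mathit{As},\mathit{Lie})$ one recovers the theorems of Cartier--Milnor--Moore \cite{Ca,MM} and Poincar\'e--Birkhoff--Witt.

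The idea of our proof is as follows. Put $L=\Prim\cH$ and consider
\[
\sigma_\cH:\Cc(L)\xrightarrow{\ s\ }\cA(L)\longrightarrow U(L)\longrightarrow\cH .
\]
The cooperations of arity $n$ embed the $n$th layer of the filtration of $\cH$ into the weight $n$ part of $\Cc(L)$. The equation $\varphi s=\id$ says that $\sigma_\cH$ induces the inverse of this embedding. So $\sigma_\cH$ is bijective when $\cH$ is connected, which proves cofreeness. The same statement for the connected bialgebra $\cA(L)$ shows that $\Cc(L)\to U(L)$ is onto. Hence $U(L)\to\cH$ is bijective too.

The only earlier proof of the general theorem that we know is the original one \cite[2.5.2--2.5.5]{Lo}. It builds an idempotent as an infinite product, and determines its image by a computation in dual bases. The idempotent gives the surjectivity of $U(L)\to\cH$. Injectivity is referred to the proof of the rigidity theorem, which is the case where $\varphi$ is bijective. Cofreeness is a separate step, which computes the associated graded of $U(L)$ for free $L$ and then uses a free resolution. The two applications of $\sigma$ replace all these steps.

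Several of our ingredients have precedents. In the classical case $\sigma_\cH$ is the symmetrization map, whose use as a coalgebra map is well known, cf.\ \cite[Appendix B]{Qu} and \cite[Ch.~II, \S1]{Bo}. Lemma \ref{top} is standard for coassociative coalgebras. Mapping a cofree coalgebra into a particular kind of bialgebra, and then inducting on the filtration, is a method used by Foissy, see for instance \cite[Theorem 28]{Fo}. The closest general work concerns the rigidity theorem. Livernet, Mesablishvili and Wisbauer \cite{LMW} proved it without idempotents, by a comonadicity argument. Formula \eqref{free} below, and a triangularity argument like the one in \ref{auto}, appear in their Section 6. Burgunder and Delcroix-Oger \cite{BD} proved it under weaker compatibility assumptions. Both theorems require $\varphi$ to be bijective, so that $\cP$ is trivial. Finally, our passage from $\cA(L)$ to $U(L)$ in \ref{span} and \ref{pbw} is a direct form of the argument by which Dotsenko and Tamaroff \cite[Theorem 3.1]{DT} derive a PBW theorem from the freeness of a right module.

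The \textbf{first} section is about coalgebras. The \textbf{second} constructs $\cP$ and $U$, so that the theorem makes sense without appeal to any result of \cite{Lo}. The \textbf{third} proves the theorem. The remaining two are complements. In the \textbf{fourth} we show that \Hepi\ is equivalent to the surjectivity of $\varphi$, and we treat $U(L)$ for an arbitrary $\cP$-algebra $L$. In the \textbf{fifth} we prove the conjecture stated in \cite[4.5.6]{Lo}.

\medskip
\noindent\textbf{Notation, convention.} The ground field $\KK$ has characteristic zero. As in \cite{Lo}, the operads $\cA$ and $\cC$ are $0$ in arity $0$, are $\KK\,\id$ in arity $1$, and are finite dimensional in each arity. ``Algebra'' means $\cA$-algebra and ``coalgebra'' means $\cC$-coalgebra. For the language of operads see \cite[Ch.~5]{LV}.

The Schur functor of an $\mathbf S$-module $M$ is $M(V)=\bigoplus_n M(V)_n$, where $M(V)_n=M(n)\otimes_{S_n}V^{\otimes n}$ is the part of \emph{weight} $n$. The projection onto weight $1$ is denoted $\proj$. A tensor product of Schur functors is a Schur functor, and weights add. We use the following standard fact \cite[Ch.~I, Appendix A]{Ma}.

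\smallskip
\noindent\texttt{(S)} \emph{A natural transformation of Schur functors comes from a unique map of $\mathbf S$-modules. In particular it preserves the weight. By Maschke's theorem its kernel is a Schur functor, and it has a natural linear section if it is surjective.}

\section{Connected coalgebra}

We recall the filtration of a coalgebra and compare its layers with a cofree coalgebra.

\subsection{Filtration and primitive part} In a coalgebra $C$ each cooperation $\delta\in\cC(m)$ acts as a map $C\to C^{\otimes m}$, compatibly with composition and with the symmetric groups. For $n\ge0$ put
\[
F_nC=\{x\in C\mid \delta(x)=0\text{ for all }\delta\in\cC(m),\ m>n\}.
\]
We have $F_0C=0$, because $\id\in\cC(1)$. The \emph{primitive part} is $\Prim C=F_1C$, and $C$ is \emph{connected} if $C=\bigcup_nF_nC$. Coalgebra maps preserve the filtration, so a quotient of a connected coalgebra is connected.

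\subsection{Cofree coalgebra}\label{cofree} Identifying coinvariants with invariants, we write
\[
\Cc(V)=\bigoplus_{n\ge1}\Cc(V)_n,\qquad \Cc(V)_n=\Hom_{S_n}\bigl(\cC(n),V^{\otimes n}\bigr).
\]
If $V\subset W$, we regard $\Cc(V)$ as a subspace of $\Cc(W)$. The cooperations of arity $n$ of a coalgebra $C$ assemble into
\[
\theta_n:C\to\Cc(C)_n,\qquad \theta_n(x)(\delta)=\delta(x).
\]
A coalgebra map $f$ satisfies $\theta_n f=\Cc(f)\,\theta_n$.

The space $\Cc(V)$ is the cofree connected coalgebra over $V$, and its primitive part is $V$. Cofreeness means that, for $C$ connected and $p:C\to V$ linear, exactly one coalgebra map $\tilde p:C\to\Cc(V)$ satisfies $\proj\circ\tilde p=p$. It is given by $\tilde p=\sum_m\Cc(p)\,\theta_m$.

\begin{lemma}\label{top}
For every coalgebra $C$ and every $n\ge1$ there is an exact sequence
\[
0\longrightarrow F_{n-1}C\longrightarrow F_nC\xrightarrow{\ \theta_n\ }\Cc(\Prim C)_n .
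\]
\end{lemma}

\begin{proof}
Let $x\in F_nC$ and $\delta\in\cC(n)$. Applying a cooperation $\delta'$ of arity at least $2$ to the $i$th factor of $\delta(x)$ gives $(\delta\circ_i\delta')(x)$. This is zero, since $\delta\circ_i\delta'$ has arity greater than $n$. Therefore
\[
\delta(x)\in\bigcap_{i=1}^n C^{\otimes(i-1)}\otimes\Prim C\otimes C^{\otimes(n-i)}=(\Prim C)^{\otimes n}.
\]
So $\theta_n(x)\in\Cc(\Prim C)_n$. By definition, $\theta_n(x)=0$ if and only if $x\in F_{n-1}C$.
\end{proof}

\section{Generalized bialgebra and enveloping functor}

This section sets up the objects which occur in the theorem. They were introduced in \cite[2.1--2.4]{Lo}.

\subsection{Hypotheses}\label{hyp} A \emph{type of bialgebras} consists of $\cA$, $\cC$ and a set of compatibility relations. These are linear identities between maps $\cH^{\otimes n}\to\cH^{\otimes m}$ built from operations, cooperations and permutations. A \emph{bialgebra} is a space $\cH$ with an algebra structure and a coalgebra structure satisfying these identities.

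Hypothesis \Hzero\ asks that for all $\delta\in\cC(m)$ and $\mu\in\cA(n)$ there be a relation, valid in all bialgebras, of the form
\begin{equation}\label{distr}
\delta\circ\mu=\sum_i\Psi^i\circ(\delta^i_1\otimes\cdots\otimes\delta^i_n),
\qquad \Psi^i=(\mu^i_1\otimes\cdots\otimes\mu^i_m)\circ\omega^i .
\end{equation}
Here the $\delta^i_j$ are cooperations, the $\mu^i_j$ are operations, and $\omega^i$ is a linear combination of permutations. All we need to know about $\Psi^i$ is that it commutes with the tensor powers of any algebra map.

Hypothesis \Hone\ asks for cooperations on the free algebra $\cA(V)$, natural in $V$, which make it a bialgebra. We assume \Hzero\ and \Hone\ in Sections 2, 3 and 4.

\subsection{The map $\varphi$}\label{phi} By \texttt{(S)} the cooperations $\cA(V)\to\cA(V)^{\otimes m}$ preserve the weight. The target vanishes in weights below $m$, and equals $V^{\otimes m}$ in weight $m$. So on $\cA(V)_n$ the cooperations of arity greater than $n$ vanish, and those of arity $n$ take their values in $V^{\otimes n}$. In particular $\cA(V)$ is connected and the elements of $V$ are primitive.

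The map $\varphi:\cA(V)\to\Cc(V)$ is the coalgebra map $\sum_m\Cc(\proj)\,\theta_m$ which lifts $\proj$. On $\cA(V)_n$ only the term $m=n$ survives. Thus
\begin{equation}\label{free}
\cA(V)_n\subset F_n\cA(V),\qquad\text{and}\qquad \theta_n=\varphi\ \text{ on }\cA(V)_n .
\end{equation}

\begin{lemma}\label{maps}
Let $\cH$ be a bialgebra.

\noindent{\rm(i)} An algebra map $f:\cA(V)\to\cH$ with $f(V)\subset\Prim\cH$ is a bialgebra map.

\noindent{\rm(ii)} If $I$ is an algebra ideal of $\cH$ generated by primitive elements, then $\cH/I$ is a quotient bialgebra of $\cH$.
\end{lemma}

\begin{proof}
We denote a map and its tensor powers by the same letter.

(i) Let $E$ be the space of those $x$ such that $\delta f(x)=f\delta(x)$ for every cooperation $\delta$. It contains $V$, on which both sides vanish when $\delta$ has arity at least $2$. If $x_1,\dots,x_n\in E$, then \eqref{distr} gives
\begin{align*}
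\delta f\mu(x_1,\dots,x_n)&=\sum_i\Psi^i(\delta^i_1fx_1\otimes\cdots\otimes\delta^i_nfx_n)\\
&=f\sum_i\Psi^i(\delta^i_1x_1\otimes\cdots\otimes\delta^i_nx_n)=f\delta\mu(x_1,\dots,x_n).
\end{align*}
So $E$ is a subalgebra, and $E=\cA(V)$.

(ii) Let $q:\cH\to\cH/I$ be the quotient map of algebras. Let $J$ be the space of those $x$ such that $q\delta(x)=0$ for every cooperation $\delta$, including $\id$. It contains the primitive generators of $I$. It is an ideal, because
\[
q\delta\mu(x_1,\dots,x_n)=\sum_i\Psi^i(q\delta^i_1x_1\otimes\cdots\otimes q\delta^i_nx_n)
\]
vanishes when some $x_j$ is in $J$. Hence $I\subset J$, so the cooperations descend to $\cH/I$. The coalgebra axioms and the compatibility relations hold there because $q$ is onto.
\end{proof}

\subsection{The primitive operad}\label{prim} Put $\cP(V)=\Prim\cA(V)$. In each weight this is the common kernel of finitely many natural maps, so $\cP$ is a Schur functor by \texttt{(S)}. We denote by $\iota:V\to\cP(V)$ the inclusion.

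For a bialgebra $\cH$ let
\[
\ev_\cH:\cA(\Prim\cH)\longrightarrow\cH
\]
be the algebra map extending the inclusion of $\Prim\cH$. By Lemma \ref{maps}(i) it is a bialgebra map, so it sends $\cP(\Prim\cH)$ into $\Prim\cH$. For $\cH=\cA(V)$ this says that $\cP$ is a suboperad of $\cA$. For general $\cH$ it then says that $\Prim\cH$ is a $\cP$-subalgebra of $\cH$.

\subsection{The enveloping functor}\label{env} Let $L$ be a $\cP$-algebra, with structure map $\lambda:\cP(L)\to L$. Let
\[
q:\cA(L)\longrightarrow U(L)
\]
be the quotient by the ideal generated by the elements $y-\lambda(y)$, for $y\in\cP(L)$. An algebra map defined on $\cA(L)$ kills these elements exactly when its restriction to $L$ is a map of $\cP$-algebras. So $U$ is left adjoint to the forgetful functor from algebras to $\cP$-algebras.

The elements $y-\lambda(y)$ are primitive. By Lemma \ref{maps}(ii), $U(L)$ is a quotient bialgebra of $\cA(L)$, and so it is connected. We also note that
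\begin{equation}\label{coeq}
q\circ\ev_{\cA(L)}=q\circ\cA(\lambda):\cA(\cP(L))\longrightarrow U(L),
\end{equation}
since these two algebra maps agree on the generating space $\cP(L)$.

\section{Structure theorem}

We now prove Loday's theorem, in its original generality.

\begin{thm}[Loday]\label{main}
Consider a type of bialgebras, over a field of characteristic zero, which satisfies \Hzero, \Hone\ and \Hepi. For a bialgebra $\cH$ of this type, each of the conditions below implies the other two:

\noindent{\rm(a)} $\cH$ is connected,

\noindent{\rm(b)} $\cH\cong U(\Prim\cH)$ as bialgebras,

\noindent{\rm(c)} $\cH\cong\Cc(\Prim\cH)$ as coalgebras.
\end{thm}

The proof rests on one map and two of its properties.

\subsection{The map $\sigma$} Let $s:\Cc(V)\to\cA(V)$ be a natural linear section of $\varphi$. It need not be a coalgebra map in \ref{key} and \ref{span}. For a bialgebra $\cH$ define
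\[
\sigma_\cH=\ev_\cH\circ s:\Cc(\Prim\cH)\longrightarrow\cH .
\]

\begin{prop}\label{key}
Let $\cH$ be a connected bialgebra and $L=\Prim\cH$. Then $\sigma_\cH$ restricts to a section of $\theta_n:F_n\cH\to\Cc(L)_n$ for each $n\ge1$, and $\sigma_\cH$ is bijective.
\end{prop}

\begin{proof}
Let $c\in\Cc(L)_n$. By \texttt{(S)} the element $s(c)$ has weight $n$. By \eqref{free} it lies in $F_n\cA(L)$ and satisfies $\theta_n s(c)=\varphi s(c)=c$. Now $\ev_\cH$ is a coalgebra map which is the identity on $L$. Hence
\[
\sigma_\cH(c)\in F_n\cH\qquad\text{and}\qquad\theta_n\sigma_\cH(c)=\Cc(\ev_\cH)(c)=c .
\]
Thus the sequence of Lemma \ref{top} is split short exact, and $\sigma_\cH$ maps $\Cc(L)_n$ isomorphically onto a complement of $F_{n-1}\cH$ in $F_n\cH$. Since $F_0\cH=0$ and $\cH=\bigcup_nF_n\cH$, the space $\cH$ is the direct sum of these complements.
\end{proof}

\begin{lemma}\label{span}
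For every $\cP$-algebra $L$ the map $qs:\Cc(L)\to U(L)$ is onto.
\end{lemma}

\begin{proof}
By \eqref{coeq} and the naturality of $s$,
\[
q\circ\sigma_{\cA(L)}=q\circ\ev_{\cA(L)}\circ s=q\circ\cA(\lambda)\circ s=qs\circ\Cc(\lambda).
\]
The left-hand side is onto, by Proposition \ref{key} for the connected bialgebra $\cA(L)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof} Put $L=\Prim\cH$ and take for $s$ the section given by \Hepi.

\smallskip
\noindent(a)$\Rightarrow$(c). The map $\sigma_\cH$ is a composite of two coalgebra maps, and it is bijective by Proposition \ref{key}.

\smallskip
\noindent(a)$\Rightarrow$(b). The structure map $\lambda$ of $L$ is the restriction of $\ev_\cH$. So $\ev_\cH$ kills the elements $y-\lambda(y)$ and induces a bialgebra map $\alpha:U(L)\to\cH$. We have $\sigma_\cH=\alpha\circ qs$. Since $\sigma_\cH$ is bijective, $qs$ is injective. By Lemma \ref{span} it is bijective, and therefore so is $\alpha$.

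\smallskip
\noindent(b)$\Rightarrow$(a) and (c)$\Rightarrow$(a). Both $U(L)$ and $\Cc(L)$ are connected. \qed

\section{Some consequences of the proof}

Proposition \ref{key} uses only a linear section of $\varphi$. This allows us to weaken \Hepi. We then recover the equivalence of categories of \cite[2.6.3]{Lo}, the rigidity theorem and the idempotent.

Following Loday, call the triple $(\cC,\cA,\cP)$ \emph{good} if conditions (a), (b), (c) of Theorem \ref{main} are equivalent for every bialgebra. The equivalence of (ii) and (iii) below is stated in \cite[2.5.6]{Lo}; the addition is (i).

\begin{thm}\label{auto}
Under \Hzero\ and \Hone\ the following conditions are equivalent:

\noindent{\rm(i)} $\varphi:\cA(V)\to\Cc(V)$ is surjective for every $V$,

\noindent{\rm(ii)} \Hepi\ holds,

\noindent{\rm(iii)} the triple $(\cC,\cA,\cP)$ is good.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By \texttt{(S)} the map $\varphi$ has a natural linear section. With it, Proposition \ref{key} gives a natural linear bijection $\sigma:\Cc(\cP(V))\to\cA(V)$ which is the identity on $\cP(V)$. So $e=\proj\circ\sigma^{-1}:\cA(V)\to\cP(V)$ is a natural retraction. Let
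\[
\tilde e=\sum_m\Cc(e)\,\theta_m:\cA(V)\longrightarrow\Cc(\cP(V))
\]
be the coalgebra map which lifts it. For $c\in\Cc(\cP(V))_n$ we know that $\sigma(c)\in F_n\cA(V)$ and $\theta_n\sigma(c)=c$. Hence
\[
\tilde e\sigma(c)-c\in\bigoplus_{m<n}\Cc(\cP(V))_m .
\]
So $\tilde e\sigma$ is bijective, and $\tilde e$ is a natural isomorphism of coalgebras.

Put $s=\tilde e^{-1}\circ\Cc(\iota):\Cc(V)\to\cA(V)$. This natural coalgebra map is the identity on $V$, and it preserves the weight by \texttt{(S)}. Thus $\proj\circ\varphi s=\proj\circ s=\proj$. The uniqueness in \ref{cofree} gives $\varphi s=\id$.

(ii)$\Rightarrow$(iii). This is Theorem \ref{main}.

(iii)$\Rightarrow$(i). The weight argument of \ref{phi}, applied to a cofree coalgebra, shows that $\Cc(W)_n\subset F_n\Cc(W)$ and that $\theta_n$ is the identity on $\Cc(W)_n$. So the map $\theta_n$ of Lemma \ref{top} is onto for cofree coalgebras. By (iii) the connected bialgebra $\cA(V)$ is cofree. Hence any $c\in\Cc(V)_n\subset\Cc(\cP(V))_n$ equals $\theta_n(x)$ for some $x\in\cA(V)$. Since cooperations preserve the weight, we may replace $x$ by its component of weight $n$. Then $\varphi(x)=c$ by \eqref{free}.
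\end{proof}

\begin{thm}\label{pbw}
Assume \Hzero, \Hone\ and \Hepi. For every $\cP$-algebra $L$ the map $qs:\Cc(L)\to U(L)$ is an isomorphism of coalgebras. The functors $U$ and $\Prim$ are inverse equivalences between $\cP$-algebras and connected bialgebras.
\end{thm}

\begin{proof}
By Lemma \ref{span} the coalgebra map $qs$ is onto. We construct a left inverse. Put
\[
r=\Cc(\lambda)\circ\sigma_{\cA(L)}^{-1}:\cA(L)\longrightarrow\Cc(L).
\]
Naturality of $s$ gives $\sigma_{\cA(L)}\circ\Cc(\iota)=s$, whence $rs=\Cc(\lambda\iota)=\id$. It remains to see that $r$ vanishes on $\Ker q$.

Consider the bialgebra maps $d_0=\ev_{\cA(L)}$ and $d_1=\cA(\lambda)$ from $\cA(\cP(L))$ to $\cA(L)$. Since $\sigma_\cH$ is natural in $\cH$, we have
\[
r\circ d_j\circ\sigma_{\cA(\cP(L))}=\Cc(\lambda\circ\Prim d_j),\qquad j=0,1 .
\]
Here $\Prim d_0:\cP(\cP(L))\to\cP(L)$ is the operad composition and $\Prim d_1=\cP(\lambda)$. As $L$ is a $\cP$-algebra, the right-hand side does not depend on $j$. Proposition \ref{key} then gives $rd_0=rd_1$. Now $\Ker q$ is spanned by the elements
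\[
\mu(y-\lambda(y),x_2,\dots,x_n)=(d_0-d_1)\bigl(\mu(y,x_2,\dots,x_n)\bigr),
\]
where $n\ge1$, $\mu\in\cA(n)$, $y\in\cP(L)$ and $x_2,\dots,x_n\in L$. So $r$ vanishes on $\Ker q$, and $qs$ is bijective.

Taking primitive parts, we see that the natural map $L\to\Prim U(L)$ is an isomorphism. For connected $\cH$ the natural map $\alpha:U(\Prim\cH)\to\cH$ is an isomorphism by \ref{proof}.
\end{proof}

\subsection{Rigidity} Suppose that $\varphi$ is bijective, and take $s=\varphi^{-1}$. For a connected bialgebra $\cH$ both $\sigma_\cH$ and $\ev_\cH=\sigma_\cH\circ\varphi$ are bijective. So $\cH$ is cofree and free over $\Prim\cH$. This is the rigidity theorem \cite[2.3.7]{Lo}.

\subsection{The versal idempotent} In \cite[2.5.2]{Lo} the operator $\omega^{[n]}$ on a connected bialgebra $\cH$ is defined as $\theta_n$, followed by $s$, followed by the algebra structure map. On $F_n\cH$ it equals $\sigma_\cH\theta_n$. By Proposition \ref{key}, $\id-\omega^{[n]}$ projects $F_n\cH$ onto $F_{n-1}\cH$ along $\sigma_\cH(\Cc(\Prim\cH)_n)$. Loday's infinite product is therefore
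\[
(\id-\omega^{[2]})(\id-\omega^{[3]})\cdots=\proj\circ\sigma_\cH^{-1},
\]
and this formula shows that it is an idempotent with image $\Prim\cH$.

\section{$\NAP^c$-$\Mag$-bialgebras}

For this type Loday observed that $\varphi$ is onto, and conjectured that it has a coalgebra splitting \cite[4.5.6]{Lo}. Theorem \ref{auto} supplies the splitting. For completeness we verify its hypotheses, along the lines of \cite[4.5.4--4.5.6]{Lo}.

\subsection{Definition} A $\NAP^c$-$\Mag$-bialgebra has a bilinear product $xy$, subject to no axiom, and a coproduct $\delta$ such that $\delta^2=(\delta\otimes\id)\delta$ is symmetric in its last two outputs. They satisfy Livernet's relation
\begin{equation}\label{liv}
\delta(xy)=x\otimes y+\delta(x)\cdot y,
\end{equation}
where $(x_1\otimes\cdots\otimes x_k)\cdot y=\sum_j x_1\otimes\cdots\otimes x_jy\otimes\cdots\otimes x_k$.

\subsection{Rooted trees}\label{trees} Let $RT(V)$ be the space of rooted trees with vertices decorated by $V$. Define the product $ST$ as the sum of the graftings of $T$ onto the vertices of $S$. Define $\delta(S)$ as the sum of the tensors $S'\otimes S''$, where $S''$ is a branch at the root of $S$ and $S'$ is what remains. We use three published facts. The algebra $RT(V)$ is the free pre-Lie algebra on $V$, so it is generated by $V$ \cite{CL}. The coalgebra $RT(V)$ is the cofree connected coalgebra $\NAP^c(V)$ \cite[Theorem 2.10]{Li}. Relation \eqref{liv} holds in $RT(V)$ \cite[Proposition 3.2]{Li}.

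\begin{thm}
The type $\NAP^c$-$\Mag$ satisfies \Hzero, \Hone\ and \Hepi. Hence, $\cP$ being its primitive operad, the triple $(\NAP,\Mag,\cP)$ is good.
\end{thm}

\begin{proof}
\Hzero. Consider expressions in $x$ and $y$ of two kinds: a permutation of $\delta_1(x)\otimes\delta_2(y)$, or a permutation of $\delta_1(x)$ with one factor multiplied on the right by $y$. Here $\delta_1$ and $\delta_2$ are cooperations. Their span contains $xy$, and by \eqref{liv} it is stable under applying $\delta$ to a factor. So every cooperation satisfies a relation \eqref{distr} with the product. The case of an arbitrary operation follows by induction on its arity.

\Hone. Since $\Mag(V)=V\oplus\Mag(V)^{\otimes2}$, relation \eqref{liv} and $\delta(V)=0$ define a natural map $\delta$ by induction on the weight. Writing $\delta(x)=x'\otimes x''$, with the sum understood, we get
\[
\delta^2(xy)=x'\otimes x''\otimes y+x'\otimes y\otimes x''+\delta^2(x)\cdot y .
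\]
By induction this is symmetric in the last two factors.

\Hepi. By \ref{trees} the algebra map $\Mag(V)\to RT(V)=\NAP^c(V)$ extending the identity of $V$ is onto. It is a coalgebra map by Lemma \ref{maps}(i), and it commutes with $\proj$. So it is $\varphi$, and Theorem \ref{auto} applies.
\end{proof}

\end{document}
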